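# Vortex ring oscillations in a spherical Bose-Einstein condensate: motion beyond logarithmic accuracy and instability without dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of a vortex ring in a spherically trapped condensate is studied analytically in the Thomas-Fermi regime. We solve exactly for the flow around a coaxial ring, and obtain its energy, equilibrium radius and Kelvin spectrum to all orders in $1/L$. Here $L=\ln(R/\xi)$, with $R$ the cloud radius and $\xi$ the healing length. The equilibrium radius is $R_{\rm eq}\simeq(R/\sqrt3)[1-0.332/(L+0.53)]$, and the ring oscillates about it at frequency $(3\sqrt3\hbar/2MR^2)(L+0.23)$. This oscillation is nearly resonant with the quadrupole Kelvin mode. Although the stationary ring is linearly stable, the oscillation becomes unstable once its relative amplitude exceeds $0.235/\sqrt L$, to leading order in $1/L$. Both modes then grow explosively, with no dissipation present.

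## I. Introduction

A quantized vortex ring is the simplest vortex that fits entirely inside a superfluid. Rings have been produced in atomic Bose-Einstein condensates by soliton decay and by density engineering [1–3]. Their motion in a trap results from a competition between self-induced translation and the drift caused by the density gradient.

Jackson, McCann and Adams [4] found from the Gross-Pitaevskii (GP) equation that a ring in a spherical trap oscillates around a circle of maximum energy. They estimated its radius by adding up the energies of two-dimensional vortices. The estimate tends to $R/\sqrt3\simeq0.577R$ from above, whereas their numerical solutions gave about $0.54R$. They also argued that dissipation makes the oscillation grow.

Later analytical work has relied mainly on the local induction approximation [5,6], which keeps only the term proportional to $L$. It gives the orbits and their periods [7] and the Kelvin spectrum [8]. Since $L$ is typically between 3 and 5, the omitted terms matter. Wang *et al.* [9] included some of them through a model energy based on that of Ref. [4], and listed a more accurate description of a single ring as an open problem. Exact flows beyond local induction are known for straight vortices in special density profiles [10–12].

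Three-dimensional stability has also been examined. At logarithmic accuracy, the stationary ring is linearly stable for trap ratios $1\le\lambda\le2$, where $\lambda=\omega_z/\omega_r$ [8]. Bogoliubov calculations support this at large chemical potential [13,14]. Ruban [15] showed that the coaxial oscillation has negative energy. He found three-wave parametric resonances at $\lambda^2=8/5$ and $\lambda^2=16/7$, the second of which is explosive. Neither occurs in a spherical trap.

In this paper we go beyond logarithmic accuracy for the spherical trap, with no adjustable constant. Section II reduces the GP equation to the motion of a filament and gives the ring energy at an arbitrary coaxial position. Section III determines the equilibrium radius and oscillation frequency. In Section IV we obtain the Kelvin spectrum, and show that a four-wave resonance destabilizes the oscillation. Its threshold is set entirely by the non-logarithmic terms. Section V summarizes the results and their limitations.

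## II. Theory

### A. The Gross-Pitaevskii equation for a large condensate

For atoms of mass $M$ in a trap of frequency $\omega_{\rm tr}$, the wavefunction obeys

$$
i\hbar\partial_t\Psi=\left(-\frac{\hbar^2}{2M}\nabla^2+\frac12M\omega_{\rm tr}^2|\mathbf x|^2+g|\Psi|^2-\mu\right)\Psi . \tag{1}
$$

We define $R=(2\mu/M\omega_{\rm tr}^2)^{1/2}$, $\xi=\hbar/(2M\mu)^{1/2}$ and $\epsilon=\xi/R\ll1$. For $N$ atoms with scattering length $a_s$,

$$
L=\ln\frac1\epsilon=\ln\frac{2\mu}{\hbar\omega_{\rm tr}}\simeq\frac25\ln\frac{15Na_s}{\sqrt{\hbar/M\omega_{\rm tr}}}. \tag{2}
$$

The units of length, time, density and energy are $R$, $MR^2/\hbar$, $n_0=\mu/g$ and $\hbar^2n_0R/M$. Cylindrical coordinates are $(r,\phi,z)$, and spherical coordinates are $(s,\theta,\phi)$. The Thomas-Fermi density is $\rho=1-s^2$.

With $\Psi\propto\sqrt n\,e^{iS}$ and $\mathbf v=\nabla S$, Eq. (1) becomes

$$
\partial_tn+\nabla\cdot(n\mathbf v)=0,\qquad
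n=\rho-\epsilon^2\left(2\partial_tS+v^2-\frac{\nabla^2\sqrt n}{\sqrt n}\right). \tag{3}
$$

Vortex speeds are of order $L$. Outside the core and a surface layer of thickness $\epsilon^{2/3}$, we may therefore set $n=\rho$ and $\nabla\cdot(\rho\mathbf v)=0$.

We surround the filament by a tube of radius $r_c$, with $\epsilon\ll r_c\ll1$. Inside it, the condensate is a straight GP vortex with healing length $\epsilon/\sqrt\rho$. Its energy per unit length is $\pi\rho\ln(1.464\,r_c\sqrt\rho/\epsilon)$ [16,17]. The total vortex energy is

$$
E=\frac12\int_{\rm outside}\rho v^2\,d^3x+\pi\oint\rho\ln\frac{1.464\,r_c\sqrt\rho}{\epsilon}\,dl , \tag{4}
$$

in which $r_c$ cancels.

The equations of motion follow from the GP Lagrangian $-\int n\,\partial_tS\,d^3x-E$. Moving the filament changes its first term by the Magnus term, with coefficient $2\pi\rho$ per unit length. For a curve $r(\phi),z(\phi)$ this gives

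$$
2\pi\rho r\,\dot z=\frac{\delta E}{\delta r(\phi)},\qquad
2\pi\rho r\,\dot r=-\frac{\delta E}{\delta z(\phi)} . \tag{5}
$$

Equations (4) and (5) are the standard matched-asymptotic description of a thin vortex [5,6,10,11]. They hold for rings that stay away from the axis and the surface layer. The matching errors involve powers of $r_c$ and $\epsilon/r_c$, and the compressibility and surface corrections involve powers of $\epsilon$. With $r_c=\sqrt\epsilon$, all of these are smaller than any power of $1/L$. In what follows, "exact" means exact for Eqs. (4) and (5).

### B. The ring state

For a coaxial ring at $(s_1,\theta_1)$ we write $\rho\mathbf v=\nabla\times(\chi\hat{\boldsymbol\phi}/r)$. With $\eta=\cos\theta$, the stream function satisfies

$$
-\partial_s\!\left(\frac{\partial_s\chi}{\rho}\right)-\frac{1-\eta^2}{\rho s^2}\,\partial_\eta^2\chi
=2\pi(1-\eta^2)\,\delta(s-s_1)\,\delta(\eta-\eta_1). \tag{6}
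$$

The angular eigenfunctions are $C_l=(1-\eta^2)P_l'(\eta)$ for $l\ge1$, where $P_l$ is a Legendre polynomial. They obey

$$
(1-\eta^2)C_l''=-l(l+1)C_l,\qquad\int_{-1}^1\frac{C_l^2\,d\eta}{1-\eta^2}=\frac{2l(l+1)}{2l+1}.
$$

The radial equation is

$$
(f'/\rho)'=l(l+1)f/\rho s^2 , \tag{7}
$$

which is hypergeometric in $s^2$. The solutions with finite kinetic energy at the center and at the surface are, respectively,

$$
\begin{aligned}
f_l^<&=s^{l+1}\,{}_2F_1(\alpha_+,\alpha_-;l+\tfrac32;s^2),\\
f_l^>&=s^{-l}\rho^2\,{}_2F_1(1-\alpha_+,1-\alpha_-;3;\rho),
\end{aligned}\qquad
\alpha_\pm=\frac{2l-1\pm\sqrt{(2l+1)^2+8}}4 . \tag{8}
$$

With $D=s\,d/ds$, we define

$$
U_l=\frac{Df_l^<}{f_l^<},\quad V_l=-\frac{Df_l^>}{f_l^>},\quad
\gamma_l=\frac{2l+1}{U_l+V_l},\quad\beta_l=\frac{\gamma_lU_lV_l}{l(l+1)} . \tag{9}
$$

An unbounded uniform fluid has $U_l=l+1$ and $V_l=l$, so that $\gamma_l=\beta_l=1$.

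At coincident points, the Green's function of Eq. (7) equals $\rho s/(U_l+V_l)$. On the sphere that contains the ring, therefore,

$$
\chi=\pi\rho s\sum_{l\ge1}\frac{\gamma_l\,C_l(\eta)C_l(\eta_1)}{l(l+1)} . \tag{10}
$$

To find how the terms behave at large $l$, put $f=\sqrt{\rho s}\,Y$. Then

$$
D^2Y=(k^2+W)Y,\qquad k=l+\tfrac12,\qquad W=\frac{s^2(1+2s^2)}{\rho^2}.
$$

The function $\gamma_l$ is proportional to a product of two solutions $Y$. It consequently obeys $D^3\gamma_l=4(k^2+W)D\gamma_l+2\gamma_lDW$, which generates the expansion

$$
\gamma_l=1-\frac{W}{2k^2}+\frac{3W^2-D^2W}{8k^4}+O(k^{-6}). \tag{11}
$$

In the same way, $\beta_l-1=O(k^{-2})$.

Integration by parts reduces the first term of Eq. (4) to $2\pi^2\chi$, evaluated on the tube. The part of Eq. (10) with $\gamma_l$ replaced by 1 is the stream function of a ring in a uniform fluid. On the tube it equals $\rho r[\ln(8r/r_c)-2]$ [18]. The remainder has terms of order $l^{-3}$, and can be evaluated on the filament itself. Hence a ring at $(s,\theta)$ has energy

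$$
\boxed{E=2\pi^2\rho r\,\mathcal L,\qquad
\mathcal L=\Lambda-2+\frac{\pi}{\sin\theta}\sum_{l\ge1}\frac{(\gamma_l-1)\,C_l^2(\cos\theta)}{l(l+1)},} \tag{12}
$$

where

$$
\Lambda=L+\ln\left(8\times1.464\,r\sqrt\rho\right).
$$

The local induction approximation amounts to replacing $\mathcal L$ by $L$.

## III. Coaxial ring motion

By Eq. (5), a coaxial ring follows a contour of the energy (12). Its period is $4\pi^2|d\mathcal N/dE|$, where $\mathcal N=\iint\rho r\,dr\,dz$ is taken over the interior of the contour. We now evaluate the position of the energy maximum and the frequency of small orbits around it.

### A. Equilibrium radius

Let $c_j=2^{-j}\binom{j}{j/2}$ for even $j\ge0$, and $c_j=0$ otherwise. Then $P_l(0)^2=c_l^2$ and $C_l(0)^2=l^2c_{l-1}^2$. In the plane $z=0$,

$$
\mathcal L=\Lambda-2+\sigma,\qquad
\sigma=\sum_{l\ {\rm odd}}w_l(\gamma_l-1),\qquad w_l=\frac{\pi l\,c_{l-1}^2}{l+1}. \tag{13}
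$$

Define $\nu=D\ln(\rho s)=(1-3s^2)/\rho$. Equation (7) is equivalent to the Riccati equations

$$
DU_l=l(l+1)+\nu U_l-U_l^2,\qquad DV_l=-l(l+1)+\nu V_l+V_l^2 , \tag{14}
$$

which give $D\gamma_l=\gamma_l(U_l-V_l-\nu)$. The equilibrium condition $\nu\mathcal L+D\mathcal L=0$ is then

$$
\nu\mathcal L+1-\frac{s^2}{\rho}+\sum_{l\ {\rm odd}}w_l\gamma_l(U_l-V_l-\nu)=0 . \tag{15}
$$

This equation is linear in $L$. It therefore gives the atom number explicitly as a function of $s=R_{\rm eq}/R$.

For large $L$ the root lies close to $s_0=1/\sqrt3$. At that point $\nu=0$, $D\nu=-3$ and $D^2\nu=-12$, and Eq. (14) gives

$$
D^2\gamma_l=\gamma_l\left[2l(l+1)+3-2U_lV_l\right].
$$

All the constants below can thus be found from $U_l$ and $V_l$ at this one radius.

*Table I. The functions $U_l$ and $V_l$ at $s^2=1/3$, from the series (8).*

| $l$ | $U_l$ | $V_l$ |
|---|---|---|
| 1 | 1.67361 | 2.79027 |
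| 2 | 2.63420 | 3.31408 |
| 3 | 3.60975 | 4.01756 |
| 4 | 4.59298 | 4.84022 |
| 5 | 5.58072 | 5.73558 |
| 6 | 6.57136 | 6.67307 |
| 7 | 7.56396 | 7.63441 |
| 8 | 8.55796 | 8.60932 |
| 9 | 9.55300 | 9.59213 |

Using Eq. (11) for the tails [19], we obtain $\sigma=-0.582$, $D\sigma=-1.496$ and $D^2\sigma=-4.196$. At $s_0$ we also have $\Lambda=L+1.708$, $D\Lambda=1/2$ and $D^2\Lambda=-3/2$. Writing $\mathcal L_j=D^j\mathcal L(s_0)$,

$$
\mathcal L_0=L-0.874,\qquad\mathcal L_1=-0.996,\qquad\mathcal L_2=-5.696 . \tag{16}
$$

With $s=s_0e^x$, Eq. (15) reads

$$
-(3x+6x^2)\mathcal L_0+\mathcal L_1+\mathcal L_2x=O(L^{-2}).
$$

Its solution is $x=\mathcal L_1/(3\mathcal L_0+2\mathcal L_1-\mathcal L_2)+O(L^{-3})$, so that

$$
\boxed{R_{\rm eq}=\frac R{\sqrt3}\left[1-\frac{0.332}{L+0.53}+O(L^{-3})\right].} \tag{17}
$$

In our notation, the estimate of Ref. [4] is $R_{\rm eq}^2/R^2=(2L-1)/(6L-4)$. Its leading relative correction to the radius is $+1/(12L)$, which has the opposite sign to Eq. (17). The model energy of Ref. [9] gives $-1/(6L)$, about half the correct coefficient.

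For $L=3$, 4 and 5, Eq. (17) gives $R_{\rm eq}/R=0.523$, $0.535$ and $0.543$. It thus accounts for the sign and size of the shift found numerically in Ref. [4]. A closer comparison for small clouds would need the corrections in powers of $\epsilon$.

### B. Oscillation frequency

Consider displacements $\delta r(\phi)$ and $\delta z(\phi)$ of the stationary ring, with azimuthal number $m$. Reflection in $z=0$ excludes a cross term in the energy, so

$$
\delta E=\frac{\pi^2\rho}{s}\left(A_m\langle\delta r^2\rangle+B_m\langle\delta z^2\rangle\right), \tag{18}
$$

where the brackets denote an average over $\phi$. Equation (5) then gives the frequencies

$$
\omega_m=\frac{\sqrt{A_mB_m}}{2s^2}. \tag{19}
$$

The coefficients for $m=0$ are second derivatives of Eq. (12). At equilibrium $\partial_z^2E=s^{-2}\partial_\eta^2E$. Using $C_l'=-l(l+1)P_l$, we find

$$
A_0=(\nu^2+D\nu)\mathcal L+2\nu D\mathcal L+D^2\mathcal L, \tag{20}
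$$

$$
B_0=1-\Lambda+2\pi\sum_{l\ge1}(\gamma_l-1)\left[l(l+1)c_l^2-l^2c_{l-1}^2\right]. \tag{21}
$$

The shift of the radius must be kept in the first term of Eq. (20), where it is multiplied by $L$. This gives $A_0=-3\mathcal L_0-4\mathcal L_1+\mathcal L_2+O(1/L)$. The last term of Eq. (21) equals $1.271$ at $s_0$. Up to $O(1/L)$, therefore,

$$
A_0=-3(L-0.303),\qquad B_0=-(L-0.563). \tag{22}
$$

Both are negative, as expected at an energy maximum. Since $1/2s^2\simeq\frac32(1+0.664/L)$, the frequency in physical units is

$$
\boxed{\omega_0=\frac{3\sqrt3\,\hbar}{2MR^2}\left[L+0.231+O(1/L)\right].} \tag{23}
$$

## IV. Three-dimensional ring motion

### A. Kelvin modes

The phase $S$ jumps by $2\pi$ across a surface spanning the ring. A displacement adds a narrow strip to this surface. The normal $\mathbf n$ of the strip is $\hat{\mathbf z}$ for $\delta r$ and $\hat{\mathbf s}$ for $\delta z$.

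The strip acts as a dipole layer in the equation $\nabla\cdot(\rho\nabla S)=0$. Let $\mathcal G$ be the Green's function of $-\nabla\cdot\rho\nabla$. Two separated elements of the strip, with areas $d\mathcal A$ and $d\mathcal A'$, have interaction energy $-4\pi^2\rho^2\,\partial_n\partial_{n'}\mathcal G\,d\mathcal A\,d\mathcal A'$.

All other second-order terms involve a single point of the filament. They are either independent of $m$, or proportional to $m^2$ like a line tension. Hence

$$
A_m-A_0=4\pi\rho s^3\int_0^{2\pi}(1-\cos m\varphi)\,\partial_n\partial_{n'}\mathcal G\,d\varphi+{\rm const}\times m^2, \tag{24}
$$

and likewise for $B_m-B_0$. Here $\varphi$ is the angle between the two elements.

The integral diverges logarithmically at the core, and the constant depends on how it is cut off. This constant is determined within the core, across which $\rho$ changes only by $O(\epsilon)$. It is therefore the same as in a uniform fluid of the local density. We evaluate the uniform problem first, and then add the convergent difference.

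In a uniform fluid, with $d=2\sin(\varphi/2)$, the kernel $4\pi\rho s^3\partial_n\partial_{n'}\mathcal G$ equals $d^{-3}$ for $\delta r$ and $d^{-3}+(4d)^{-1}$ for $\delta z$. Setting $h_m=\sum_{j=1}^m(2j-1)^{-1}$, we have

$$
\int_0^{2\pi}\frac{1-\cos m\varphi}{d}\,d\varphi=4h_m,\qquad
\int\frac{1-\cos m\varphi}{d^3}\,d\varphi=-\left(2m^2-\tfrac12\right)h_m+{\rm const}\times m^2 .
$$

The second identity follows from the first by taking second differences in $m$.

Symmetry now fixes the constants. The uniform ring energy $2\pi^2\rho s(\Lambda-2)$ gives $A_0=1$ and $B_0=0$. A rigid sideways translation changes the mean of $r(\phi)$ by $-\langle\delta r^2\rangle/2s$, and a rigid tilt changes it by $-\langle\delta z^2\rangle/2s$. Neither costs energy, so $A_1=B_1=\Lambda-1$ in the uniform fluid. In both cases the total coefficient of $m^2$, apart from the terms in $h_m$, is then $\Lambda-\frac12$.

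In the trap, we expand $\mathcal G=\sum\mathcal G_l(s,s')Y_{lm}Y_{lm}^*$. By Eq. (7), the radial solutions of this scalar problem are $f'/\rho$, with $f$ given by Eq. (8). As $s'\to s$,

$$
\mathcal G_l=\frac{\beta_l}{(2l+1)\rho s},\qquad
\partial_s\partial_{s'}\mathcal G_l=-\frac{l(l+1)\gamma_l}{(2l+1)\rho s^3}.
$$

On the equator,

$$
|Y_{lm}|^2=\frac{2l+1}{4\pi}c_{l+m}c_{l-m},\qquad
|\partial_\theta Y_{lm}|^2=\frac{2l+1}{4\pi}(l^2-m^2)c_{l+m-1}c_{l-m-1}.
$$

Since $\beta_l-1$ and $\gamma_l-1$ are $O(l^{-2})$, the trapped and uniform kernels differ only by $O(1/d)$. Their difference needs no cutoff in Eq. (24). We obtain

$$
\begin{aligned}
A_m={}&A_0+m^2\left(\Lambda-\tfrac12\right)-\left(2m^2-\tfrac12\right)h_m\\
&-2\pi\sum_{l\ge1}(\beta_l-1)\left[(l^2-m^2)c_{l+m-1}c_{l-m-1}-l^2c_{l-1}^2\right],
\end{aligned} \tag{25}
$$

$$
\begin{aligned}
B_m={}&B_0+m^2\left(\Lambda-\tfrac12\right)-\left(2m^2-\tfrac32\right)h_m\\
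&+2\pi\sum_{l\ge1}(\gamma_l-1)\,l(l+1)\left[c_{l+m}c_{l-m}-c_l^2\right].
\end{aligned} \tag{26}
$$

With Eq. (19), these give the Kelvin spectrum for all wavelengths long compared with the core.

There are three checks on this result.

1. Because $l(l+1)c_{l+1}c_{l-1}=l^2c_{l-1}^2$, the independently derived Eqs. (21) and (26) give $B_1=0$ identically. Rotational symmetry of the trap requires this.
2. The terms proportional to $L$ give $\omega_m=\frac32L\sqrt{(m^2-1)(m^2-3)}$, as in Ref. [8].
3. For large $m$, with $\kappa=m/s$, the frequency tends to $\frac12\kappa^2[\ln(\sqrt\rho/\kappa\epsilon)-0.003]$. This is the long-wave dispersion law of a straight GP vortex [20].

For $m=2$, the last terms of Eqs. (25) and (26) simplify, and at $s_0$ they equal

$$
4\sum_{l\ {\rm odd}}w_l(\beta_l-1)=3.932,\qquad
4\pi\sum_{l\ {\rm even}}\frac{(\gamma_l-1)\,l(l+1)c_l^2}{(l+2)(l-1)}=-0.889 .
$$

Hence $A_2=L-0.327$ and $B_2=3(L-1.387)$, up to $O(1/L)$. Comparison with Eq. (22) gives

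$$
\Delta\equiv\frac{\omega_2}{\omega_0}-1=-\frac{0.424}{L}+O(L^{-2}). \tag{27}
$$

The coaxial oscillation and the quadrupole mode thus have equal frequencies at logarithmic accuracy, and energies of opposite sign. They are detuned only by the non-logarithmic terms.

### B. Resonant instability

We take the squared amplitudes of both modes to be of order $1/L$, so that the nonlinear frequency shifts are comparable with $\Delta$. The nonlinear coefficients are then needed only at leading order, where $E=\pi L\oint\rho\,dl$.

Up to scale, we use the canonical variables of Ruban [15]:

$$
p=1-\tfrac32\rho,\qquad q=(1-p)y,\qquad y=\sqrt3\,z .
$$

To first order, $p=\delta r/R_{\rm eq}$. With $\tau=\omega_0t$, Eq. (5) follows from the Lagrangian $\sqrt3\langle p\,\partial_\tau q\rangle-H$. Here $H=\langle\sqrt{1+T}\rangle$ and

$$
1+T=(1-p)^2\left[1+2p-y^2+y'^2+\frac{(p'-yy')^2}{1+2p-y^2}\right], \tag{28}
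$$

with primes now denoting $\partial_\phi$. The terms of second, third and fourth order are

$$
\begin{aligned}
T_2&=p'^2-3p^2+q'^2-q^2,\\
T_3&=2p^3-4pp'^2,\\
T_4&=9p^2p'^2+6pp'qq'+q^2q'^2 .
\end{aligned} \tag{29}
$$

Thus $H_2=\langle T_2\rangle/2$, $H_3=\langle T_3\rangle/2$ and $H_4=\langle T_4/2-T_2^2/8\rangle$.

It is enough to consider shapes that are even and $\pi$-periodic in $\phi$, since the dynamics preserves this symmetry. The two resonant modes are

$$
\begin{aligned}
p_1&=a\cos\psi_0+\sqrt2\,b\cos\psi_2\cos2\phi,\\
q_1&=-\sqrt3\,a\sin\psi_0+\sqrt{2/3}\;b\sin\psi_2\cos2\phi,
\end{aligned} \tag{30}
$$

where $\partial_\tau\psi_0\simeq\partial_\tau\psi_2\simeq1$. All other modes in this class have $\omega_m\ge\sqrt{65}\,\omega_0$, and are not resonant at this order. We set $\vartheta=\psi_2-\psi_0$ and $C=\cos2\vartheta$. An overbar will denote the average over $\phi$ and the fast phase.

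We first average $H_4$. Substituting Eq. (30),

$$
\begin{aligned}
T_2={}&b^2-3a^2-2\sqrt2\,ab\left[\cos\vartheta+2\cos(\psi_0+\psi_2)\right]\cos2\phi\\
&-\tfrac13b^2\left(13+8\cos2\psi_2\right)\cos4\phi .
\end{aligned}
$$

The required averages are

$$
\overline{T_2^2}=9a^4+(4+2C)a^2b^2+\tfrac{73}6b^4,\qquad
\overline{T_4}=(10+2C)a^2b^2+\tfrac{22}3b^4,
$$

so that

$$
\overline{H_4}=-\tfrac98a^4+\left(\tfrac92+\tfrac34C\right)a^2b^2+\tfrac{103}{48}b^4 . \tag{31}
$$

The cubic term contributes in second order. With $X=a\cos\psi_0$ and $Z=b\cos\psi_2$, it produces the source

$$
\begin{aligned}
J=\frac{\delta H_3}{\delta p}&=3p_1^2+2p_1'^2+4p_1p_1''\\
&=3X^2-5Z^2-10\sqrt2\,XZ\cos2\phi-21Z^2\cos4\phi .
\end{aligned} \tag{32}
$$

Let $J_{mj}$ be the component with azimuthal number $m$ and frequency $j\omega_0$. It drives the response $p_2=-J_{mj}/\mathcal D_{mj}$, where

$$
\mathcal D_{mj}=m^2-3-\frac{3j^2}{m^2-1},
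$$

and adds $-\overline{J_{mj}^2}/2\mathcal D_{mj}$ to the averaged Hamiltonian. There are six components.

*Table II. Second-order contributions of the cubic term.*

| $(m,j)$ | $\mathcal D_{mj}$ | $\overline{J_{mj}^2}$ |
|---|---|---|
| (0,0) | $-3$ | $(3a^2-5b^2)^2/4$ |
| (0,2) | $9$ | $(9a^4+25b^4-30Ca^2b^2)/8$ |
| (2,0) | $1$ | $25(1+C)a^2b^2/2$ |
| (2,2) | $-3$ | $25a^2b^2/2$ |
| (4,0) | $13$ | $441b^4/8$ |
| (4,2) | $61/5$ | $441b^4/16$ |

We add these to Eq. (31) and restore the detuning (27). The averaged Lagrangian is $-\frac32a^2\partial_\tau\psi_0+\frac12b^2\partial_\tau\psi_2-\bar H$, with

$$
\bar H=-\tfrac32a^2+\tfrac12(1+\Delta)b^2-\tfrac{13}{16}a^4-\left(\tfrac{11}{12}+\tfrac{127}{24}C\right)a^2b^2-Kb^4 \tag{33}
$$

and $K=0.2359$. Sixth-order terms, and the non-logarithmic corrections to the quartic coefficients, are smaller than the quartic terms by a factor $O(1/L)$.

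The equations of motion are

$$
\partial_\tau b^2=3\,\partial_\tau a^2=-\tfrac{127}6a^2b^2\sin2\vartheta, \tag{34}
$$

$$
\partial_\tau\vartheta=\Delta-\tfrac{35}{12}a^2-\tfrac{127}{12}a^2\cos2\vartheta+O(b^2). \tag{35}
$$

For $b\ll a$ they become linear:

$$
\begin{aligned}
\partial_\tau(b\cos\vartheta)&=-\left(\tfrac{23}3a^2+\Delta\right)b\sin\vartheta,\\
\partial_\tau(b\sin\vartheta)&=-\left(\tfrac{27}2a^2-\Delta\right)b\cos\vartheta .
\end{aligned}
$$

A quadrupole perturbation of the oscillating ring therefore grows at the rate

$$
\Gamma=\omega_0\left[\left(\tfrac{23}3a^2+\Delta\right)\left(\tfrac{27}2a^2-\Delta\right)\right]^{1/2} \tag{36}
$$

whenever this is real.

In the local induction limit, $\Delta=0$. Oscillations of arbitrarily small amplitude are then unstable, with $\Gamma=10.2\,a^2\omega_0$. At finite $L$, Eq. (27) gives a threshold:

$$
\boxed{a>a_c=\left(\frac{3|\Delta|}{23}\right)^{1/2}=\frac{0.235}{\sqrt L}\left[1+O(1/L)\right].} \tag{37}
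$$

For $L$ between 3 and 5, the leading term corresponds to a radial amplitude of 11–14% of $R_{\rm eq}$.

The instability does not saturate within the weakly nonlinear regime. Consider the solution that leaves $b=0$ at $a=a_0>a_c$. Equation (34) gives $b^2=3(a^2-a_0^2)$, and conservation of $\bar H$ gives

$$
\cos2\vartheta=C_\infty+(C_0-C_\infty)\frac{a_0^2}{a^2},
$$

where

$$
C_0=\frac{12\Delta/a_0^2-35}{127},\qquad C_\infty=-\frac{72}{127}\left(\frac{19}{48}+K\right)=-0.358 .
$$

Above threshold $|C_0|<1$. As $a$ increases, $\cos2\vartheta$ moves monotonically from $C_0$ towards $C_\infty$, so $\sin2\vartheta$ stays away from zero. Equation (34) becomes

$$
\partial_\tau a^2=\tfrac{127}6\,|\sin2\vartheta|\,a^2(a^2-a_0^2). \tag{38}
$$

Its solution diverges at a finite time $t_*$, with $a^{-2}\simeq19.8\,\omega_0(t_*-t)$. Physically, the two modes grow together until the expansion in amplitude fails. The energy released by the coaxial oscillation is absorbed by the quadrupole mode, which plays the part assigned to dissipation in Ref. [4].

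A slightly oblate trap raises the threshold. The logarithmic spectrum $\omega_m^2\propto(m^2-3)(m^2-\lambda^2)$ [8] adds $-\frac43(\lambda-1)$ to $\Delta$. For $0\le\lambda-1\ll1$, to leading order,

$$
a_c^2=\frac{0.0553}{L}+\frac4{23}(\lambda-1). \tag{39}
$$

## V. Summary

We have solved the flow problem for a coaxial vortex ring in a spherical Thomas-Fermi condensate. The energy (12), the equilibrium condition (15) and the Kelvin spectrum (19), (25), (26) hold to all orders in $1/\ln(R/\xi)$. The circle of maximum energy approaches $R/\sqrt3$ from below, according to Eq. (17), and small oscillations around it have the frequency (23).

The oscillation is nearly resonant with the quadrupole Kelvin mode. Above the amplitude (37), both grow explosively at constant total energy. This instability cannot appear in an axisymmetric simulation, or in the Bogoliubov spectrum of the stationary ring.

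These results are asymptotic derivations. They are not rigorous theorems about the GP equation, and no simulations are reported. The threshold is a leading-order result, whose corrections may be appreciable at $L\simeq3$. We have not treated the stability of large orbits, or higher-order resonances with $m\ge3$. A direct test would be a three-dimensional GP calculation in which a slightly elliptical ring is released at increasing distances from $R_{\rm eq}$, and its growth rate is compared with Eq. (36).

## References

[1] B. P. Anderson *et al.*, Phys. Rev. Lett. **86**, 2926 (2001).

[2] N. S. Ginsberg, J. Brand, and L. V. Hau, Phys. Rev. Lett. **94**, 040403 (2005).

[3] I. Shomroni, E. Lahoud, S. Levy, and J. Steinhauer, Nat. Phys. **5**, 193 (2009).

[4] B. Jackson, J. F. McCann, and C. S. Adams, Phys. Rev. A **61**, 013604 (1999); arXiv:cond-mat/9907325.

[5] A. A. Svidzinsky and A. L. Fetter, Phys. Rev. A **62**, 063617 (2000).

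[6] V. P. Ruban, Phys. Rev. E **64**, 036305 (2001).

[7] L. P. Pitaevskii, arXiv:1311.4693.

[8] T.-L. Horng, S.-C. Gou, and T.-C. Lin, Phys. Rev. A **74**, 041603(R) (2006).

[9] W. Wang *et al.*, Phys. Rev. A **95**, 043638 (2017).

[10] B. Y. Rubinstein and L. M. Pismen, Physica D **78**, 1 (1994).

[11] J. R. Anglin, Phys. Rev. A **65**, 063611 (2002).

[12] V. P. Ruban, JETP **124**, 932 (2017).

[13] R. N. Bisset *et al.*, Phys. Rev. A **92**, 043601 (2015).

[14] C. Ticknor, W. Wang, and P. G. Kevrekidis, Phys. Rev. A **98**, 033609 (2018).

[15] V. P. Ruban, JETP Lett. **106**, 223 (2017); arXiv:1706.04348.

[16] L. P. Pitaevskii, Sov. Phys. JETP **13**, 451 (1961).

[17] P. H. Roberts and J. Grant, J. Phys. A **4**, 55 (1971).

[18] H. Lamb, *Hydrodynamics*, 6th ed. (Cambridge University Press, 1932), Chap. VII.

[19] The sums were evaluated by hand, using Table I for $l\le9$. For larger $l$, Eq. (11) carried one order further gives, at $s_0$,

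$$
\begin{aligned}
\gamma_l&\simeq1-0.625k^{-2}-4.10k^{-4}-68k^{-6},\\
D\gamma_l&\simeq-3k^{-2}-31.1k^{-4}-735k^{-6},\\
D^2\gamma_l&\simeq-18.75k^{-2}-287k^{-4}-9274k^{-6}.
\end{aligned}
$$

We also use $w_l\simeq(2/k)[1+3/(8k^2)]$ and the identity $l(l+1)\beta_l=[l(l+1)+\frac32]\gamma_l-\frac12D^2\gamma_l$, valid at $s_0$. The tails contribute $-0.003$, $-0.014$ and $-0.092$ to $\sigma$, $D\sigma$ and $D^2\sigma$. The series in Eq. (21) alternates, and its tail was summed by Euler's transformation. The estimated error in each sum is at most about $10^{-3}$.

[20] P. H. Roberts, Proc. R. Soc. London A **459**, 597 (2003).
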